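# Solving biased Maker-Breaker games: a dichotomy for every bias and every rank

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the $(a:b)$ Maker-Breaker game on a hypergraph, Maker claims $a$ vertices per turn and tries to own an entire hyperedge. Breaker claims $b$ vertices per turn and tries to stop her.

For $a=b=1$, it is known at which rank deciding the winner becomes hard. Koepke proved PSPACE-completeness for 5-uniform hypergraphs, Galliot lowered this to 4-uniform hypergraphs, and Galliot, Gravier and Sivignon gave a polynomial-time algorithm for rank 3.

In this paper, we settle the question for all $a$ and $b$. If $a\le b$ and $b\ge 2$, the problem is in P up to rank $a+1$ and PSPACE-complete from rank $a+2$ on. In particular, among the balanced $(a:a)$ games, only the classical one is tractable at rank $a+2$. If $a>b$, the problem can be solved in linear time for every fixed rank, although it is PSPACE-complete when the rank is unbounded. Our main tool is a game on arc-colored digraphs in which Maker marks vertices and Breaker deletes colors.

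## 1 Introduction

Let $(X,\mathcal F)$ be a finite hypergraph. Following [3], we call the elements of $X$ **squares** and the elements of $\mathcal F$ **winning combinations**, or just combinations. The hypergraph has **rank** $k$ if every combination has at most $k$ squares. It is **$k$-uniform** if every combination has exactly $k$ squares.

Fix positive integers $a$ and $b$, the **biases**. In the **$(a:b)$ game**, the players alternate and Maker starts. In each turn, Maker claims $a$ unclaimed squares or Breaker claims $b$ of them. Maker wins if she eventually owns all squares of a combination, and Breaker wins otherwise. An additional square never harms its owner, so the winner does not change if we allow the players to claim fewer squares than their bias, or none. We use this version of the rules.

A combination is **broken** once Breaker owns one of its squares. The **remainder** of an unbroken combination is its set of unclaimed squares. At Breaker's turn, an unbroken combination whose remainder has at most $a$ squares is a **threat**. Breaker loses unless he breaks all threats immediately.

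**Example.**

> Let $|S|=a$ and $\mathcal F=\{S\cup\{z_1\},\dots,S\cup\{z_r\}\}$ for distinct squares $z_i\notin S$. If Maker claims $S$, she creates $r$ threats with disjoint remainders. After any other move, Breaker breaks everything with one square of $S$. So Maker wins exactly when $r>b$.

Biased games go back to Chvátal and Erdős [6], but the published results that relate complexity to rank concern the $(1:1)$ game. Schaefer [1] showed that deciding its winner is PSPACE-complete for rank 11. This was lowered to 6 by Rahman and Watson [2], to 5 by Koepke [3], and to 4 by Galliot [4]. Rank 3 is in P by a theorem of Galliot, Gravier and Sivignon [5], which extends work of Kutz [7].

We prove the second and third rows of the following table. Here, $k$ is the rank.

| Biases | In P | PSPACE-complete |
|---|---|---|
| $a=b=1$ | $k\le 3$ [5] | $k\ge 4$ [4] |
| $a\le b$ and $b\ge2$ | $k\le a+1$ | $k\ge a+2$ |
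| $a>b$ | every fixed $k$, in linear time | unbounded $k$ |

The most delicate case is $a=b\ge2$ at rank $a+2$. A reduction has to stop Maker from jumping ahead to a later gadget. In [3] and [4], Breaker answers such a jump with a pairing strategy, for which the combinations have enough spare squares. At rank $a+2$, they have only one square more than is needed to survive Maker's first turn. Our solution is to let the jump stand. Breaker destroys Maker's final target, and later steers her around the place where she jumped in. Sections 2 to 5 develop this idea, using the division into regular and irregular play from [3]. Section 6 derives the hardness results, and Section 7 gives the algorithms.

## 2 The Formula Game

An instance of the **formula game** consists of a number $n$ and a formula $\varphi$. The variables are $c_i(\sigma,\tau)$ for $1\le i\le n$ and $\sigma,\tau\in\{0,1\}$. The formula is built with $\wedge$ and $\vee$ only, and it contains each variable at most once.

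All variables start out true. In round $i$, Maker names $\sigma$, then Breaker names $\tau$, and $c_i(\sigma,\tau)$ is **erased**, i.e. set to false. Maker wins if $\varphi$ is true after round $n$.

**Notation.**

> The **rows** of round $i$ are the two formulas $c_i(\sigma,0)\wedge c_i(\sigma,1)$. Its **columns** are the two formulas $c_i(0,\tau)\wedge c_i(1,\tau)$. We write $W_i$ for the conjunction of all four variables of round $i$.

After each round, exactly one of its rows and one of its columns are true. Maker decides which row, and Breaker decides which column.

We call an instance **padded** if $n\ge 3$ is odd and $\varphi=\varphi'\vee W_1\vee W_3\vee\dots\vee W_{n-2}$, where $\varphi'$ only contains variables of even rounds. Every $W_i$ ends up false, so Maker wins a padded instance exactly when she can make $\varphi'$ true. The odd rounds will matter in Section 4, where Breaker has the option of erasing nothing.

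**Lemma 1.**

> Deciding the winner of a padded instance of the formula game is PSPACE-hard.

**Proof.** We reduce from TQBF, the problem of deciding whether a quantified formula $\Phi$ in conjunctive normal form is true, which is PSPACE-complete [8]. The treatment of occurrences resembles the classical reduction to paths avoiding forbidden pairs [9]. By adding the clauses $x\vee\neg x$, we may assume that every literal occurs.

We go through the variables $x$ of $\Phi$ in quantifier order and assign consecutive even rounds to them. If $x$ is universal, it first gets a round whose columns we call $U(x)$ and $U(\neg x)$. Then every occurrence $o$ of $x$ or $\neg x$ gets a round whose rows we call $Y(o)$ and $N(o)$.

For a literal $\lambda$, let $D(\lambda)$ be the conjunction of $N(o)$ over all occurrences $o$ of $\neg\lambda$, together with $U(\lambda)$ if the variable is universal. Let

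$$\varphi'=\bigwedge_{\text{clauses }K}\ \bigvee_{o\in K}Y(o)\ \wedge\ \bigwedge_x\big(D(x)\vee D(\neg x)\big).$$

No variable is repeated in $\varphi'$.

Suppose $\Phi$ is true. Maker follows a winning existential strategy, and regards a universal literal $\lambda$ as true if $U(\lambda)$ survives. She keeps $Y(o)$ for occurrences of true literals and $N(o)$ for occurrences of false ones. This makes $\varphi'$ true.

Suppose $\Phi$ is false. Breaker follows a winning universal strategy, keeping $U(\lambda)$ for the literal $\lambda$ he wants to be true. After the rounds of an existential variable, he regards as true one of its literals $\lambda$ for which $D(\lambda)$ holds. If there is none, $\varphi'$ is already false. If $\varphi'$ were true in the end, $D(\lambda)$ would hold for every true literal $\lambda$. Then $Y(o)$ would be false for every occurrence of a false literal. But some clause contains only false literals, a contradiction. □

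We represent $\varphi$ by its **network** $\mathcal N(\varphi)$, a digraph with colored arcs, a source and a sink. We regard $\wedge$ and $\vee$ as binary operations.

- For a variable $c$, the network is a single arc, and its color is $c$.
- For $\psi\wedge\psi'$, we identify the sink of $\mathcal N(\psi)$ with the source of $\mathcal N(\psi')$.
- For $\psi\vee\psi'$, we add a new source with arcs to both old sources, and a new sink with arcs from both old sinks. The first two arcs share a new color, and the last two share another new color.

The following properties are immediate by induction on $\varphi$.

**Lemma 2.**

> 1. The network is acyclic, and no directed path in it repeats a color.
> 2. Every vertex has at most two incoming arcs, and they have the same color. The same holds for outgoing arcs.
> 3. If a vertex has two incoming arcs, their color is not a variable, and their tails have no other outgoing arcs.
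> 4. The formula $\varphi$ is true if and only if some directed path from the source to the sink avoids the colors of all erased variables.

## 3 Constructing the associated rainbow game

The **rainbow game** is played on a digraph $G=(V,A)$ with colored arcs, where each color appears on at most two arcs. The directions play no role in the rules, but they help in the analysis. A set $V_0\subseteq V$ is **marked** from the start, and no arc has both endpoints in $V_0$.

In each round, Maker marks a vertex that is neither marked nor deleted. Then Breaker **deletes** one color, deletes one unmarked vertex, or passes. An arc is **live** as long as neither its color nor one of its endpoints has been deleted. Maker wins if, at the end of a round, some live arc has two marked endpoints. Breaker wins if she runs out of moves before this happens.

Let $(n,\varphi)$ be a padded instance of the formula game. We construct its **associated rainbow game** as follows. For each $1\le i\le n$ and $\sigma\in\{0,1\}$, we create a directed path called a **stem**:

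$$s^0_{i\sigma}\xrightarrow{\ c_i(\sigma,0)\ }s^1_{i\sigma}\xrightarrow{\ c_i(\sigma,1)\ }s^2_{i\sigma}\xrightarrow{\ \alpha^0_{i\sigma}\ }s^3_{i\sigma}\xrightarrow{\ \alpha^1_{i\sigma}\ }s^4_{i\sigma}.$$

The labels are the colors. We call $s^2_{i\sigma}$, $s^3_{i\sigma}$ and $s^4_{i\sigma}$ the **late** vertices of the stem, and $s^4_{i\sigma}$ its **hub**. For each $\tau\in\{0,1\}$, we add a vertex $z^\tau_{i\sigma}$ and two arcs

$$s^4_{i\sigma}\xrightarrow{\ \alpha^\tau_{i\sigma}\ }z^\tau_{i\sigma}\xrightarrow{\ \delta_{i+1,\tau}\ }s^0_{i+1,\tau}.$$

The first of these is **exit $\tau$** of the hub. Here, $s^0_{n+1,0}$ is the source of a copy of $\mathcal N(\varphi)$, and $s^0_{n+1,1}$ is a new vertex.

Finally, we add the **target** $t$. It has two incoming arcs of a new color $\gamma$, one from the sink of $\mathcal N(\varphi)$ and one from $s^0_{n+1,1}$. We let $V_0=\{s^0_{1,0},s^0_{1,1},t\}$.

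Every vertex other than $t$ has a **level** and a **side**, given in Table 1.

| Vertex | Level | Side |
|---|---|---|
| $s^r_{i\sigma}$ with $i\le n$ | $i$ | $\sigma$ |
| $z^\tau_{i\sigma}$ | $i+1$ | $\tau$ |
| a vertex of $\mathcal N(\varphi)$ | $n+1$ | $0$ |
| $s^0_{n+1,1}$ | $n+1$ | $1$ |

Table 1: Levels and sides. Apart from the exits and the two arcs into $t$, every arc joins vertices of the same level and side.

Each color appears on at most two arcs. All arcs entering a given vertex have the same color. Unless the vertex is a hub, the same holds for the arcs leaving it.

## 4 Regular Play

Maker's basic weapon is a forcing sequence along a path, familiar from unbiased games of rank 3 [5, 7].

**Lemma 3.**

> Suppose it is Maker's turn and there is a path of at least two live arcs with pairwise distinct colors. If its two ends are marked and its inner vertices are not, Maker wins.

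**Proof.** Maker marks the first inner vertex. If the path has two arcs, both now have two marked endpoints, and Breaker can delete only one of the two colors. If it is longer, Breaker has to delete the color of the first arc, and we apply induction to the rest of the path. □

In **regular play**, Maker marks a hub of level $i$ in round $i$, for $i=1,\dots,n$. For $i=1$, the **approach** to a hub is its stem. For $i>1$, it is the directed path to that hub from the hub marked in round $i-1$. The colors on an approach are pairwise distinct.

**Theorem 4.**

> If Maker wins $(n,\varphi)$, she wins the associated rainbow game.

**Proof.** In round $i$, Maker marks a hub $s^4_{i\sigma}$ whose approach is live. By Lemma 3, we may assume that Breaker replies by deleting a color or an inner vertex of this approach. There are three kinds of reply.

- He deletes $c_i(\sigma,0)$ or $c_i(\sigma,1)$. We regard this variable as erased.
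- He deletes $\alpha^0_{i\sigma}$ or $\alpha^1_{i\sigma}$. This destroys one exit of the hub.
- He deletes another color or an inner vertex.

Only replies of the first kind affect the network, and only replies of the second kind affect a later approach. So at least one approach to the next level is always live. After a reply of the first kind, both are.

If $i$ is even and both approaches are live, Maker chooses $\sigma$ according to her strategy for making $\varphi'$ true. If Breaker then erases nothing, she pretends that he erased $c_i(\sigma,0)$. In all other rounds, she chooses any live approach.

We claim that $\varphi$ is true after round $n$. If Breaker erased nothing in some odd round $i<n$, then $W_i$ is true. Otherwise, Maker had a free choice in every even round, so $\varphi'$ is true.

The hub marked in round $n$ still has a live exit. If exit 1 is live, it leads to $t$ through $s^0_{n+1,1}$. If exit 0 is live, it leads to $t$ through the network, along a path provided by Lemma 2. In both cases, Maker wins by Lemma 3. □

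## 5 Irregular Play

We now suppose that Breaker wins $(n,\varphi)$, and we allow Maker to mark vertices in any order. Breaker will only ever delete colors or pass. His strategy is an adaptive version of a pairing strategy.

He keeps a **list** of at most two colors for each unmarked vertex. Whenever a color is deleted, he strikes it from all lists. His **standard reply** to Maker marking $v$ is to delete the first color on the list of $v$, or to pass if that list is empty.

An arc is **protected** if it is not live, or if one of these holds:

1. It has an unmarked endpoint whose list starts with the color of the arc.
2. Both endpoints are unmarked, they have the same list of two colors, and the second of these is the color of the arc.

Deleting a color never makes a protected arc unprotected.

**Lemma 5.**

> A protected arc is still protected after Maker marks a vertex and Breaker gives the standard reply. In particular, Breaker wins if all arcs are protected at Maker's turn.

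**Proof.** Suppose Maker marks an endpoint that is used in condition 1 or 2. Under condition 1, Breaker deletes the color of the arc. Under condition 2, he deletes the first color of the common list, after which the other endpoint satisfies condition 1. Other moves do no harm. The second statement follows because a live protected arc has an unmarked endpoint. □

Initially, the list of a vertex consists of the color of its incoming arcs. Breaker will occasionally **rewrite** some lists. Striking a color does not count as rewriting. A vertex is **fresh** if it is unmarked and its list has never been rewritten. Every arc with a fresh head is protected.

For $0\le j\le n-1$, we call a position at Maker's turn **$j$-regular** if it satisfies the following invariants.

**Invariants of a $j$-regular position.**

> 1. Every arc that does not enter $t$ is protected.
> 2. All vertices of level at least $j+2$ are fresh, and so are the late vertices of level $j+1$.
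> 3. For each $\sigma$, the vertex $s^1_{j+1,\sigma}$ is fresh or the color $c_{j+1}(\sigma,0)$ has been deleted.

The starting position is 0-regular. Maker has not won in a $j$-regular position, because the arcs entering $t$ have fresh tails.

The next lemma is the heart of the reduction. It shows that Breaker can survive one marked vertex that lies far enough ahead.

**Lemma 6.**

> Consider a $j$-regular position. Breaker wins in each of these two situations:
>
> 1. Maker marks a vertex $v$ of level $i\ge j+2$, and Breaker deletes $\gamma$.
> 2. The network contains no live directed path from its source to its sink.

**Proof.** In the second situation, let $v=t$ and $i=n+1$. Again, $i\ge j+2$. We will rewrite some lists so that all arcs are protected, and then apply Lemma 5.

Let $R$ be the set of vertices of level $i$, other than $v$, from which $v$ can be reached by a live directed path. These vertices are fresh. None of them is a hub, since every path starting at a hub leaves its level for good.

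All exits that end in $R\cup\{v\}$ have the same number $\tau$. In the first situation, this is because $R\cup\{v\}$ lies on one side. In the second, they all have number 1, because exit 0 leads to $t$ only through the network.

Breaker rewrites the lists as follows.

- Each vertex of $R$ gets the color of its outgoing arcs.
- Whenever exit 0 of a hub $s^4_{i-1,\sigma}$ is live and ends in $R\cup\{v\}$, both $s^3_{i-1,\sigma}$ and $s^4_{i-1,\sigma}$ get the list $(\alpha^0_{i-1,\sigma},\alpha^1_{i-1,\sigma})$. The second color is struck if it has already been deleted.

The late vertices of level $i-1$ were fresh until now, because $i-1\ge j+1$. Let $(p,q)$ be a live arc. If $q=t$, we are in the second situation and $q=v$. So one of the following cases applies.

$$\text{Case 1: } q\in R\cup\{v\}.$$

If $p$ has level $i$, then $p\in R$, and the new list of $p$ protects the arc. Otherwise, the arc is an exit of the hub $p$. If it is exit 0, the rewritten list of $p$ starts with its color. If it is exit 1, the list of $p$ was not rewritten and consists of $\alpha^1_{i-1,\sigma}$, which is its color.

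$$\text{Case 2: } q\notin R\cup\{v\}\text{ has level at least } i.$$

Then $q$ is still fresh, so the arc is protected.

$$\text{Case 3: } q\text{ has level less than } i.$$

Neither endpoint is $v$, so the arc is still protected unless one of its endpoints got a new list. In that case, it is one of the last two arcs of a stem of level $i-1$. The arc from $s^2_{i-1,\sigma}$ to $s^3_{i-1,\sigma}$ is protected by condition 1. The arc from $s^3_{i-1,\sigma}$ to $s^4_{i-1,\sigma}$ is protected by condition 2. □

**Theorem 7.**

> If Breaker wins $(n,\varphi)$, he wins the associated rainbow game without ever deleting a vertex.

**Proof.** Breaker simulates the formula game, in which he follows a winning strategy. He keeps the position $j$-regular, where $j$ is the number of simulated rounds, and he makes sure that the color of every erased variable is deleted. Suppose $j\le n-2$ and Maker marks $v$.

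$$\text{Case 1: } v\text{ has level at most } j\text{, or has level } j+1\text{ and is not late.}$$

Breaker gives the standard reply. By Lemma 5 and the choice of the initial lists, the position stays $j$-regular.

$$\text{Case 2: } v\text{ is a late vertex of level } j+1.$$

Write $s^0,\dots,s^4$ for the stem containing $v$, let $\sigma$ be its side, and let $v=s^r$. Breaker pretends that Maker named $\sigma$ in round $j+1$. Let $\tau$ be the answer of his strategy.

Let $m=1$ if $\tau=0$ and $s^1$ is fresh, and let $m=2$ otherwise. Breaker deletes the color of the arc from $s^{m-1}$ to $s^m$, unless it is already deleted. By invariant 3, the color $c_{j+1}(\sigma,\tau)$ is now deleted in either case. For $m\le l<r$, he rewrites the list of the unmarked vertex $s^l$ to the color of its outgoing arc.

The arc entering $s^m$ is not live. The arcs between $s^m$ and $s^r$ are protected by their tails, and the arcs leaving $s^r$ have fresh heads. No other arc is incident to $s^m,\dots,s^r$. So the position is $(j+1)$-regular.

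$$\text{Case 3: } v\text{ has level at least } j+2.$$

Breaker deletes $\gamma$ and wins by Lemma 6.

It remains to consider the moment at which $j$ reaches $n-1$. The variables of round $n$ do not occur in $\varphi$, so $\varphi$ is now false. By Lemma 2, the network has no live directed path from its source to its sink. Breaker wins by Lemma 6. □

## 6 PSPACE-completeness

We give four transformations, one for each range of biases. The first two start from the associated rainbow game, whose winner is PSPACE-hard to decide by Lemma 1 and Theorems 4 and 7. In these two, Breaker plays an imagined rainbow game in which the marked vertices are $V_0$ and the vertices that Maker owns. Since he never deletes a vertex there, her moves are always legal.

**Lemma 8.**

> For $a\ge2$, deciding the winner of the $(a:a)$ game on hypergraphs of rank $a+2$ is PSPACE-hard.

**Proof.** Every vertex in $V\setminus V_0$ becomes a square. Each color $\kappa$ gets a set $Y_\kappa$ of $a$ new squares, and each arc $(u,v)$ of color $\kappa$ yields the combination $(\{u,v\}\setminus V_0)\cup Y_\kappa$. We also add $a|V|$ pairwise disjoint **spare combinations**, each consisting of $a+1$ new squares.

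Suppose Maker wins the rainbow game. In each turn, she claims the vertex her strategy asks for, and one square in each of $a-1$ untouched spare combinations. These become threats, so Breaker has at most one claim left after breaking them. Maker reads a claim in $Y_\kappa$ as deleting $\kappa$, a claim in $V$ as deleting that vertex, and anything else as a pass. Each round touches at most $a$ spare combinations, so they do not run out. Eventually, a live arc of some color $\kappa$ has two marked endpoints at her turn. She claims $Y_\kappa$ and wins.

Suppose Breaker wins the rainbow game. Call a color **closed** if the combinations of all its arcs are broken. Breaker ensures three things at each of Maker's turns:

- Every color deleted in the imagined game is closed.
- If $\kappa$ is not closed, all of $Y_\kappa$ is unclaimed.
- Every spare combination is broken or untouched.

In the imagined game, an arc with two marked endpoints has a deleted color. So every remainder has at least $a+1$ squares, and Maker cannot win in this turn. Let $S$ be the set she claims.

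If $S=Y_\kappa$ for a color $\kappa$ that is not closed, each of the at most two unbroken combinations of $\kappa$ contains an unclaimed vertex. Breaker claims these vertices, which is possible since $a\ge2$.

Otherwise, every color $\kappa$ that is not closed still has an unclaimed square in $Y_\kappa$, and claiming it closes $\kappa$. Breaker answers each square of $S$ with at most one claim. For a square of $Y_\kappa$, he closes $\kappa$. For a square of a spare combination, he breaks that combination. For a vertex, he plays a round of the imagined game and closes the color he deletes. This restores all three conditions. □

**Lemma 9.**

> For $b\ge2$, deciding the winner of the $(1:b)$ game on hypergraphs of rank 3 is PSPACE-hard.

**Proof.** We use the same combinations for the arcs, now with $Y_\kappa=\{y_\kappa\}$. Instead of spare combinations, each $v\in V\setminus V_0$ gets $b-1$ combinations $\{v,v^1\},\dots,\{v,v^{b-1}\}$ with new squares $v^l$.

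Suppose Maker wins the rainbow game. Whenever she claims a vertex $v$, Breaker has to claim all $v^l$. She reads his remaining claim as in Lemma 8, except that a claim of some $u^l$ counts as deleting $u$. So whenever her strategy asks for a vertex $v$, both $v$ and all $v^l$ are unclaimed. In the end, she wins by claiming some $y_\kappa$.

Suppose Breaker wins the rainbow game. If Maker claims a vertex $v$, he claims all $v^l$. He also claims $y_\kappa$ for the color $\kappa$ he deletes, unless $\kappa$ is already closed. If she claims $v^l$, he claims $v$, unless he already owns it. If she claims $y_\kappa$, he closes $\kappa$ by claiming at most two vertices, as in Lemma 8. At each of Maker's turns, every remainder then has at least two squares. □

If $2\le a<b$, Breaker can answer every irregular move and still have a claim left over. This allows a direct transformation from the formula game.

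**Lemma 10.**

> For $2\le a<b$, deciding the winner of the $(a:b)$ game on hypergraphs of rank $a+2$ is PSPACE-hard.

**Proof.** Given $(n,\varphi)$, we build an acyclic digraph of **nodes**, starting with a node $\nu_0$. For $1\le i\le n$, we add two nodes $\nu_{i,0},\nu_{i,1}$ with predecessor $\nu_{i-1}$, and a node $\nu_i$ with predecessors $\nu_{i,0},\nu_{i,1}$. We identify $\nu_n$ with the source of $\mathcal N(\varphi)$, and add a final node $\omega$ whose predecessor is the sink. A node entered by a network arc whose color is a variable $c$ is the **check node** of $c$.

Each variable becomes a square. Each node $\nu$ gets a **core** $S_\nu$ of $a$ new squares, one of which is called $p_\nu$. The combinations of $\nu$ are the sets $S_\nu\cup\pi$, where $\pi$ ranges over the pairs in Table 2.

| Node $\nu$ | Pairs of $\nu$ |
|---|---|
| $\nu_0$ | $b$ new pairs |
| $\nu\ne\omega$ with one predecessor $\mu$ | $\{p_\mu,u\}$, $\{p_\mu,u'\}$, a special pair, and $b-3$ new pairs |
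| $\nu$ with two predecessors $\mu,\mu'$ | $\{p_\mu,u\}$, $\{p_\mu,u'\}$, $\{p_{\mu'},u'\}$, $\{p_{\mu'},u''\}$, and $b-3$ new pairs |
| $\omega$, with predecessor $\mu$ | $\{p_\mu,u_1\},\dots,\{p_\mu,u_{b+1}\}$ |

Table 2: The pairs of each node. All squares named $u$, and both squares of every new pair, are new for each node. The special pair is $\{c_i(\sigma,0),c_i(\sigma,1)\}$ for $\nu_{i,\sigma}$, it is $\{c,u''\}$ for the check node of $c$, and it is a new pair otherwise.

Suppose Maker wins $(n,\varphi)$. She claims one core per turn, along a directed path from $\nu_0$ to $\omega$. She picks the nodes $\nu_{i,\sigma}$ according to her strategy, and crosses the network on a path that avoids the erased variables.

At each node before $\omega$, she creates $b$ threats with disjoint remainders. At $\nu_0$, these are the new pairs. At a later node reached from $\mu$, they are $\{u\}$, $\{u'\}$, the $b-3$ new pairs, and either the special pair or $\{p_{\mu'},u''\}$. So Breaker has to claim one square in each of these sets, and nothing else. At $\nu_{i,\sigma}$, he thus claims exactly one variable, which she regards as erased.

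None of these claims breaks a combination she needs later. Indeed, she avoids the check nodes of erased variables, and $\mu'$ is not on her path and has no other successor. At $\omega$, she creates $b+1$ threats with disjoint remainders and wins.

Suppose Breaker wins $(n,\varphi)$. We choose a **key** in each pair: the square named $u$ if there is one, the square $c_i(\sigma,0)$ in the special pair of $\nu_{i,\sigma}$, and either square of a new pair. Keys lie in no core, no square is a key of two nodes, and each node other than $\omega$ has $b$ keys.

Call a node **closed** if all its combinations are broken, and **open** otherwise. Breaker ensures two things at each of Maker's turns:

- The core of every open node is unclaimed, and Maker owns none of its keys.
- If $\omega$ is open, Maker does not own $p_\mu$, where $\mu$ is the sink.

By the first condition, every remainder has at least $a+1$ squares. Let $S$ be Maker's next move.

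*Case 1: $S$ is not the core of an open node.* At most $a$ open nodes have a core square or a key in $S$. Breaker closes each of them, and also $\omega$, by claiming a core square. This takes at most $a+1\le b$ claims.

*Case 2: $S=S_\omega$ and $\omega$ is open.* Breaker closes $\omega$ by claiming $p_\mu$.

*Case 3: $S=S_\nu$ for an open node $\nu\neq\omega$.* If $\omega$ is closed, Breaker closes $\nu$ with its keys. So assume that $\omega$ is open. Call the move **regular** if both of the following hold: $\nu=\nu_0$ or Maker owns the core of a predecessor of $\nu$, and $\nu$ is not the check node of a variable that Breaker owns.

After a regular move, Breaker claims the keys of $\nu$, with one exception. If $\nu=\nu_{i,\sigma}$ is the first node of round $i$ to be played, he claims the variable that his strategy erases instead of the key $c_i(\sigma,0)$.

After an irregular move, he needs at most $b-1$ claims to close $\nu$. He can replace $u,u'$ by $p_\mu$, or replace $u,u',u''$ by $p_\mu,p_{\mu'}$, or omit the key of an already broken special pair. With the last claim, he closes $\omega$.

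While $\omega$ is open, all of Maker's earlier moves were regular. She then owns only whole cores, so she owns none of the squares Breaker needs in Case 3. Moreover, the rounds of the formula game are reached in order. If she played the sink regularly, there would be a directed path from $\nu_0$ to the sink whose nodes she played regularly, in this order. Its network part would avoid all erased variables, although $\varphi$ is false. This contradicts Lemma 2, so the second condition is preserved as well. □

The last transformation is needed for $a>b$, and it uses large combinations.

**Lemma 11.**

> For $a\ge2$ and $b\ge1$, deciding the winner of the $(a:b)$ game on arbitrary hypergraphs is PSPACE-hard.

**Proof.** Let $\Phi$ be an instance of TQBF with variables $x_1,\dots,x_n$ in quantifier order and clauses $K_1,\dots,K_m$. Each literal becomes a square.

There are $T=4n+m+1$ **stages**. Stage $r$ has a set $C_r$ of new squares. Its size is $a-1$ if $r=4i-2$ for some $i\le n$, and $a$ otherwise. Let $P_r=C_1\cup\dots\cup C_r$.

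Stage $T$ has $b+1$ pairs of squares, and every other stage has $b$ pairs. All pairs consist of new squares, with one exception per variable: $\{x_i,\neg x_i\}$ is a pair of stage $4i-3$ if $x_i$ is universal, and of stage $4i-2$ if $x_i$ is existential. Each pair $\pi$ of stage $r$ yields these combinations:

- $P_r\cup\pi\cup\{\lambda\}$ for each $\lambda\in\{x_i,\neg x_i\}$, if $r\in\{4i-1,4i\}$ with $i\le n$;
- $P_r\cup\pi\cup\{\lambda\}$ for each $\lambda\in K_j$, if $r=4n+j$ with $1\le j\le m$;
- $P_r\cup\pi$ in all other stages.

Suppose $\Phi$ is true. Maker claims $C_r$ in turn $r$. In turn $4i-2$, she also claims a literal of $x_i$: the one her strategy makes true if $x_i$ is existential, and the one Breaker left over otherwise. Every pair of the current stage then gives a threat whose remainder lies in that pair, so Breaker has to claim one square from each pair. Her literals satisfy all clauses, so this continues until she wins through the $b+1$ pairs of stage $T$.

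Suppose $\Phi$ is false. Breaker's default reply in turn $r$ is to claim one square from each pair of stage $r$. This breaks all combinations of that stage. Once he owns a literal, we call it false and its negation true. He chooses the universal literals according to a winning strategy.

As long as he plays default replies, Maker will own exactly $P_r$ and the true literals of all $x_i$ with $4i-2\le r$ after round $r$. The only exception is that, for $r=4i-2$, she may lack the true literal of $x_i$ and own at most one other square instead.

Assume this holds after round $r-1$. Every unbroken combination contains $C_r$ and a pair of a stage $r'\ge r$, and at least $a+1$ of these squares are unclaimed. So Maker cannot win in turn $r$. If she does not own all of $C_r$ afterwards, Breaker claims a square of $C_r$ and wins. Otherwise, the default reply is possible and preserves the description above, apart from two situations in which he does better.

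First, suppose $r=4i-1$ and Maker does not own the true literal of $x_i$. Breaker claims it, which breaks all combinations of stages $4i-1$ and $4i$. Every unbroken combination now contains $C_{4i}\cup C_{4i+1}$ and a further pair, and Maker owns at most one of these $2a+2$ squares. Since $a+1<2a$, her next turn leaves a square of $C_{4i}\cup C_{4i+1}$ unclaimed. Breaker claims it and wins.

Second, suppose $r=4n+j$ and all literals of $K_j$ are false. Then the combinations of stage $r$ are already broken, so Breaker claims a square of $C_{r+1}$ and wins. Since some clause ends up false, the play never reaches stage $T$. □

## 7 Polynomial-time cases

**Lemma 12.**

> For fixed $a$ and $b$, the winner of the $(a:b)$ game on hypergraphs of rank $a+1$ can be decided in polynomial time.

**Proof.** If some combination has at most $a$ squares, Maker wins at once. So assume all have $a+1$ squares. For every set $S$ of at most $a$ squares, we test whether some set of at most $b$ squares outside $S$ meets all combinations that meet $S$.

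If the test fails for some $S$, Maker claims $S$ and Breaker cannot break all threats. Otherwise, Breaker answers each move $S$ with the unclaimed squares of such a set. By induction, every unbroken combination is then untouched at Maker's turn, so she never wins. □

For $a>b$, we use a crude bound for the box game of Chvátal and Erdős [6].

**Lemma 13.**

> Let $a>b$. Suppose that, at Maker's turn, there are $(a+b)^k$ unbroken combinations whose remainders are pairwise disjoint and have at most $k$ squares. Then Maker wins.

**Proof.** We use induction on $k$. If a remainder is empty, Maker has already won, and this covers $k=0$. Otherwise, for $(a+b)^{k-1}$ turns, she claims one square in each of $a$ remainders that neither player has touched since this phase began. This is possible because each round touches at most $a+b$ of them. Of the combinations she has advanced, at least $(a-b)(a+b)^{k-1}\ge(a+b)^{k-1}$ remain unbroken. Their remainders have at most $k-1$ squares. □

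We now shrink the hypergraph to constant size. The argument is in the spirit of the proof by Gledel, Oijid, Tavenas and Thomassé [10] that Waiter-Client games are fixed-parameter tractable in the rank.

**Theorem 14.**

> For fixed $a>b$ and fixed $k$, the winner of the $(a:b)$ game on hypergraphs of rank $k$ can be decided in linear time.

**Proof.** Let $g(m)=(a+b)^k+bkm$. We maintain a family $\mathcal K$ of sets of at most $k$ squares, such that every $F\in\mathcal F$ contains a member of $\mathcal K$. We start with $\mathcal K=\{\emptyset\}$.

For each $K\in\mathcal K\setminus\mathcal F$, we greedily find a maximal collection of pairwise disjoint sets of the form $F\setminus K$ with $K\subseteq F\in\mathcal F$. We call these sets the **petals** of $K$. If some $K$ has fewer than $g(|\mathcal K|)$ petals, we replace it by the sets $K\cup\{x\}$, where $x$ ranges over the squares of its petals, and we repeat. By maximality, every combination containing $K$ contains one of the new sets.

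Let $m_s$ be the number of members of $\mathcal K$ of size $s$. A replacement lowers some $m_s$ by one, raises $m_{s+1}$ by at most $k\,g(|\mathcal K|)$, and leaves the other numbers unchanged. So the vector $(m_0,\dots,m_k)$ decreases lexicographically.

Consider the tree of all sequences of vectors that start at $(1,0,\dots,0)$ and obey this rule. It is finitely branching and has no infinite branch, so it is finite by König's lemma. Hence, the number of replacements and the size of $\mathcal K$ are bounded in terms of $a$, $b$ and $k$. The process therefore takes linear time, and the game on the final family $\mathcal K$ can be solved in constant time.

We claim that $\mathcal K$ and $\mathcal F$ have the same winner. If Breaker can meet every member of $\mathcal K$, he thereby breaks every $F\in\mathcal F$. If Maker wins on $\mathcal K$, she can own some $K\in\mathcal K$ after at most $k|\mathcal K|$ turns. If $K\in\mathcal F$, she has won. Otherwise, $K$ has at least $g(|\mathcal K|)$ petals, and Breaker has touched at most $bk|\mathcal K|$ of them by her next turn. She wins by Lemma 13. □

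## 8 The dichotomy

**Theorem 15.**

> Fix positive integers $a$, $b$ and $k$. Deciding the winner of the $(a:b)$ game on hypergraphs of rank $k$ is PSPACE-complete if
> $$a\le b,\qquad k\ge a+2,\qquad (a,b,k)\ne(1,1,3),$$
> and it is in P otherwise. Without a bound on the rank, the problem is PSPACE-complete for all $a$ and $b$.

**Proof.** If Maker wins, she can do so within $|X|$ turns, so a depth-first search of the game tree shows that the problem is in PSPACE.

For $a=b=1$, it is in P on hypergraphs of rank 3 by [5], and PSPACE-hard on 4-uniform hypergraphs by [4]. For all other biases with $a\le b$, hardness at rank $a+2$, and hence at every larger rank, follows from Lemmas 8, 9 and 10. Lemma 12 covers $k\le a+1$, and Theorem 14 covers $a>b$. The last statement follows from the hardness results just listed if $a\le b$, and from Lemma 11 if $a>b$. □

As in [2] and [3], we can enlarge the small combinations to obtain uniform hypergraphs.

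**Corollary 16.**

> The classification in Theorem 15 also holds for $k$-uniform hypergraphs.

**Proof.** Let $(X,\mathcal F)$ have rank $k$. We add a set $Z$ of $b(|X|+k)+k$ new squares, and replace each $F\in\mathcal F$ by all sets $F\cup Z'$ with $Z'\subseteq Z$ and $|Z'|=k-|F|$. For fixed $k$, this takes polynomial time.

A winning strategy for Breaker on $(X,\mathcal F)$ still wins. If Maker wins on $(X,\mathcal F)$, she completes some $F$ within $|X|$ turns. Enough of $Z$ is left for her to claim $k$ of its squares in the next $k$ turns. □

## 7′ Conclusion

We have determined the complexity of Maker-Breaker games for every fixed pair of biases and every rank. When Breaker's bias is at least Maker's, hardness begins at the first rank at which looking two turns ahead is not enough, and the classical $(1:1)$ game is the only exception. When Maker's bias is larger, every hypergraph of bounded rank has the same winner as an efficiently computable one of bounded size.

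The size bound in Theorem 14 grows extremely quickly with $k$, while the hard instances of Lemma 11 have polynomially large rank. This suggests the next question: for $a>b$, how slowly can the rank grow with the size of the board while the problem remains PSPACE-complete?
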